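\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof of the $(s_B+\epsilon)$-Approximation\\ for Interdiction with Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a game in which a leader removes items subject to $s_A$ budget constraints, after which a follower packs a most profitable set of the surviving items subject to $s_B$ capacity constraints. The leader wants this profit to be small. Chen, Wu and Zhang [ICALP 2022] proved that the leader's problem has a polynomial time $(s_B+\epsilon)$-approximation algorithm for all fixed $s_A$ and $s_B$. We give a short proof of their theorem in full generality. Grouping the items by their largest weight coordinate makes the follower's problem one-dimensional in each group, and accounts for the factor $s_B$. One exchange lemma then shows that the leader only has to control the surviving profit in a constant number of prefixes of sorted lists, which is done by enumeration and a single linear program.
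\end{abstract}

\noindent\textbf{Keywords:} Interdiction, Bilevel Knapsack, Approximation Algorithms

\section{Introduction}

A defender with limited resources often has to commit to a plan before an attacker decides what to strike. Interdiction problems model this situation as a zero-sum game with two moves. This paper concerns \emph{interdiction with packing constraints} (IPC), in which both moves are limited by knapsack inequalities.

An instance has a set $I$ of $n$ items. Item $j$ has a profit $p_j\in\mathbb{Q}_{>0}$, a cost vector $\ve A_j\in\mathbb{Q}_{\ge0}^{s_A}$ and a weight vector $\ve B_j\in\mathbb{Q}_{\ge0}^{s_B}$. The budgets of the leader and of the follower are $\ve a\in\mathbb{Q}_{\ge0}^{s_A}$ and $\ve b\in\mathbb{Q}_{\ge0}^{s_B}$. Writing $p(U)$, $\ve A(U)$ and $\ve B(U)$ for sums over a set $U$ of items, the problem is
\begin{align*}
\textbf{IPC:}\qquad \OPT&=\min\{f(I\setminus X): X\subseteq I,\ \ve A(X)\le \ve a\},\\
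\text{where}\quad f(R)&=\max\{p(Y): Y\subseteq R,\ \ve B(Y)\le \ve b\}.
\end{align*}
A \emph{feasible solution} is a set $X$ with $\ve A(X)\le\ve a$, and the items of $I\setminus X$ are its \emph{survivors}. A $\rho$-approximation algorithm returns a feasible solution $X$ with $f(I\setminus X)\le\rho\cdot\OPT$.

The case $s_A=s_B=1$ is DeNegre's knapsack interdiction problem~\cite{DeNegre}, which Caprara et al.~\cite{CCLW} showed to be $\Sigma_2^p$-complete. The work closest to ours is that of Chen, Wu and Zhang~\cite{CWZ}, who introduced IPC. Their main theorem gives the ratio $s_B+\epsilon$ for all fixed $s_A$ and $s_B$, and thus a polynomial time approximation scheme (PTAS) when $s_B=1$. Its proof rounds the weight vectors, enlarges the follower's budget, computes the follower's dominant choices of large items, and passes through a sequence of auxiliary bilevel and linear programs. Weninger~\cite{Wen} recently gave a much simpler and faster algorithm, based on Lagrangian relaxation and dynamic programming. It is stated for $s_A=1$ and has ratio $s_B+1+\epsilon$, so it does not recover the theorem. We know of no proof of the full theorem other than the original one.

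\paragraph*{Our Contributions}
We give a short proof of the main theorem of~\cite{CWZ}, with all values of $s_B$ treated at once. It rests on two facts.

First, among items whose normalized weight vectors are largest in the same coordinate, only that coordinate matters. The follower's value therefore lies between the maximum and the sum of the values of $s_B$ ordinary knapsack problems (Lemma~\ref{lem:groups}). No weight has to be rounded.

Second, suppose that a list of items is sorted by weight-to-profit ratio, and that our solution leaves about as little profit in each prefix as an optimal solution does. Then every packing of our survivors can be exchanged for a packing of the optimal survivors that is no heavier and almost as profitable (Lemma~\ref{lem:exchange}). This covers both large and small items. Since the exchange never increases weight, different lists can be handled independently, and we never need to know how the follower divides the capacity among them.

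As a by-product, the exponent in the running time is $\OO(1/\epsilon^3)$ for all fixed $s_A,s_B$. In~\cite{CWZ} the degree of $1/\epsilon$ in the exponent grows with $s_B$.

Several ideas are borrowed. From~\cite{CWZ} we keep the normalization $\OPT\le1$, the rounding of profits, the enumeration of the lightest survivors of each large profit, and the rounding of an extreme point. Combining enumeration with extreme point rounding is a standard method for multidimensional knapsack~\cite{FC}. Grouping vectors by their largest coordinate is an old device in vector bin packing, and our guessed prefixes are a form of linear grouping; for both, see Fernandez de la Vega and Lueker~\cite{FL}. The proof of Lemma~\ref{lem:exchange} is a majorization argument of the usual kind. Our contribution is the way these tools are combined for IPC.

\paragraph*{Related work}
Chen, Wu and Zhang~\cite{CWZ} also ruled out every ratio below $4/3$ for $s_B\ge2$, unless $P=NP$, and gave a bicriteria algorithm for unbounded dimensions. We do not revisit these results. Dinitz and Gupta~\cite{DG} studied interdiction against a follower who solves a packing linear program. For exact algorithms for knapsack interdiction, see Della Croce and Scatamacchia~\cite{DS}. Weninger~\cite{Wen} reports concurrent work of Sun and Li that claims a PTAS for bounded knapsack interdiction; we have not examined that work.

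\smallskip
\noindent\textbf{Some notations.}
The $i$-th coordinate of a vector $\ve v$ is $\ve v[i]$, and vectors are compared coordinatewise. A \emph{prefix} of an ordered list is an initial segment, possibly empty or the whole list. We use two standard algorithms and no other outside results.
\begin{itemize}
\item[(F1)] Given a rational linear system that defines a polytope, one can find an extreme point or report infeasibility in polynomial time~\cite{GLS}.
\item[(F2)] Given a 0-1 knapsack instance with optimum $v$ and a number $\eta>0$, one can compute a value in $[v,(1+\eta)v]$ in time polynomial in the input size and $1/\eta$~\cite{IK}.
\end{itemize}

\section{An approximation algorithm for IPC with fixed $s_A$ and $s_B$}

\begin{theorem}\label{thm:main}
Fix positive integers $s_A$ and $s_B$. For every $\epsilon\in(0,1]$, IPC has a deterministic $(s_B+\epsilon)$-approximation algorithm whose running time is $(n+1)^{\OO(1/\epsilon^3)}$ times a polynomial in the input size.
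\end{theorem}

We first reduce the theorem to Lemma~\ref{lem:main}, which deals with instances where $\OPT\le1$, and then prove that lemma. Throughout, we set
\[
\eta=\frac{1}{\lceil 27s_B/\epsilon\rceil},\qquad m=s_A+\frac{s_B}{\eta},\qquad \delta=\frac{\eta}{m}.
\]

\subsection{Preprocessing}

\noindent\textbf{Scaling the weights.}
Discard every item with $\ve B_j\not\le\ve b$, since the follower cannot pack it. If $\ve b[i]=0$, then all remaining items have weight zero in coordinate $i$, and we may reset $\ve b[i]=1$. Now scale the coordinates so that $\ve b=\ve 1$. Each item can be packed on its own. If $\ve A(I)\le\ve a$, we return $X=I$. Otherwise every feasible solution has a survivor, so
\begin{equation}\label{eq:range}
p_{\min}\le\OPT\le p(I),\qquad\text{where } p_{\min}=\min_j p_j .
\end{equation}

\noindent\textbf{Rounding up the profits.}
Round each profit up to an integer power of $1+\eta$. Every value $f(R)$ grows by a factor between $1$ and $1+\eta$, so this costs a factor $1+\eta$ in the ratio. From now on $p$, $f$ and $\OPT$ refer to the rounded instance, which also satisfies~\eqref{eq:range}. We will only use that distinct profits differ by a factor of at least $1+\eta$, a property that is preserved by scaling.

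\smallskip
\noindent\textbf{Grouping the items.}
Let $w_j=\max_i\ve B_j[i]$. Partition $I$ into \emph{groups} $I_1,\dots,I_{s_B}$ so that $\ve B_j[i]=w_j$ for all $j\in I_i$, breaking ties arbitrarily. For $R\subseteq I$, define the one-dimensional knapsack values
\[
f_i(R)=\max\{p(Y): Y\subseteq R\cap I_i,\ w(Y)\le1\},\qquad i=1,\dots,s_B .
\]

\begin{lemma}\label{lem:groups}
For every $R\subseteq I$, we have $\max_i f_i(R)\le f(R)\le\sum_i f_i(R)$.
\end{lemma}
\begin{proof}
For $Y\subseteq I_i$, the largest coordinate of $\ve B(Y)$ is the $i$-th, and it equals $w(Y)$. So $Y$ can be packed if and only if $w(Y)\le1$. This gives the first inequality. For the second, split an optimal packing of $R$ into its intersections with the groups.
\end{proof}

Fix an optimal solution $X^*$, and let $R^*=I\setminus X^*$.

\begin{lemma}\label{lem:main}
Within the time bound of Theorem~\ref{thm:main}, one can compute a family of feasible solutions with the following property. If $\OPT\le1$, then some member $X$ satisfies
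\[
f_i(I\setminus X)\le f_i(R^*)+3\eta\qquad\text{for all } i .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
For each $T=2^hp_{\min}$ with $h=0,\dots,\lceil\log_2(p(I)/p_{\min})\rceil$, apply Lemma~\ref{lem:main} to the profits $p_j/T$, and collect all the solutions. By~\eqref{eq:range}, one of these values satisfies $\OPT\le T<2\,\OPT$. Since $f_i(R^*)\le\OPT$ by Lemma~\ref{lem:groups}, some collected solution $X$ has
\[
f_i(I\setminus X)\le f_i(R^*)+3\eta T\le(1+6\eta)\OPT\qquad\text{for all } i .
\]
For each collected solution $X'$, use (F2) to compute an upper bound on $\sum_i f_i(I\setminus X')$ that is accurate to a factor $1+\eta$. Return the solution $\hat X$ with the smallest bound. By Lemma~\ref{lem:groups},
\[
f(I\setminus\hat X)\le(1+\eta)\sum_i f_i(I\setminus X)\le s_B(1+\eta)(1+6\eta)\OPT .
\]
Including the rounding of profits, the ratio is at most $s_B(1+\eta)^2(1+6\eta)\le s_B(1+27\eta)\le s_B+\epsilon$.
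\end{proof}

It remains to prove Lemma~\ref{lem:main}. The algorithm below runs on any instance, and we assume $\OPT\le1$ only when comparing its output with $R^*$.

\subsection{Item Classification and the Exchange Lemma}

An item is \emph{large} if $p_j>\delta$, and \emph{small} otherwise. We partition each group $I_i$ into \emph{lists}. There is one \emph{large list} for each large profit value occurring in $I_i$, and one \emph{small list} $S_i$ holding all small items of $I_i$. Every list is sorted in nondecreasing order of $w_j/p_j$.

For $\gamma\ge0$, call a set $R\subseteq I$ \emph{$\gamma$-bounded} on a list $L$ if
\begin{equation}\label{eq:bounded}
p(R\cap P)\le p(R^*\cap P)+\gamma\qquad\text{for every prefix $P$ of $L$ with } p(R^*\cap P)\le1 .
\end{equation}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $L$ be a list whose profits are at most $q$, where $q>0$, and let $R$ be $\gamma$-bounded on $L$. For every $Y\subseteq R\cap L$ with $w(Y)\le1$, there is a set $Z\subseteq R^*\cap L$ with
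\[
w(Z)\le w(Y)\qquad\text{and}\qquad p(Y)<p(Z)+\gamma+q .
\]
\end{lemma}
\begin{proof}
Let $P$ be the longest prefix of $L$ with $w(R^*\cap P)\le w(Y)$, and put $Z=R^*\cap P$. The set $Z\subseteq R^*$ lies in one group and has $w(Z)\le1$, so $p(Z)\le\OPT\le1$ by Lemma~\ref{lem:groups}. Hence~\eqref{eq:bounded} applies to $P$ and to every shorter prefix. If $P=L$, it gives $p(Y)\le p(Z)+\gamma$, and we are done.

Otherwise, the item $e$ following $P$ belongs to $R^*$, and $Z^+=Z\cup\{e\}$ satisfies $w(Y)<w(Z^+)$. For $t\ge0$, let $Q_t=\{j\in L:w_j/p_j>t\}$, which is a suffix of $L$. Every $U\subseteq L$ satisfies
\[
w(U)=\sum_{j\in U}p_j\cdot\frac{w_j}{p_j}=\int_0^\infty p(U\cap Q_t)\,dt ,
\]
so for some $t$ we have
\[
p(Y\cap Q_t)<p(Z^+\cap Q_t).
\]
In particular, the suffix $Q_t$ meets $Z^+$, and therefore contains its last item $e$. Thus $P'=L\setminus Q_t$ is a prefix of $P$, and $R^*\cap P'=Z^+\cap P'$. By~\eqref{eq:bounded},
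\[
p(Y\cap P')\le p(Z^+\cap P')+\gamma .
\]
Adding the last two inequalities gives $p(Y)<p(Z^+)+\gamma\le p(Z)+q+\gamma$.
\end{proof}

We now find a feasible solution whose survivors are $0$-bounded on the large lists and $2\eta$-bounded on the small lists. To \emph{guess} an object means to try all of its possible values.

\subsection{Handling Large Items}

For each large list $L$, with common profit $q$, we guess
\[
P_L=\text{the longest prefix $P$ of $L$ with } p(R^*\cap P)\le1,\qquad K_L=R^*\cap P_L .
\]
If $q>1$, no item of $L$ is in $R^*$, because $\OPT\le1$. We then simply set $P_L=L$ and $K_L=\emptyset$. If $q\le1$, then $|K_L|\le1/q$, so there are at most $(n+1)^{1+1/q}\le(n+1)^{2/q}$ pairs $(P_L,K_L)$ to try. The large items that the leader removes are those of
\[
D=\bigcup_{L\text{ large}}(P_L\setminus K_L).
\]

\begin{observation}\label{obs:large}
For the correct guess, $D\subseteq X^*$, and every set $R$ disjoint from $D$ is $0$-bounded on all large lists.
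\end{observation}
\begin{proof}
We have $P_L\setminus K_L=P_L\cap X^*$, so $D\subseteq X^*$. A prefix $P$ of $L$ with $p(R^*\cap P)\le1$ is contained in $P_L$, and hence $R\cap P\subseteq P\setminus D=R^*\cap P$.
\end{proof}

\subsection{Handling Small Items}

For $i=1,\dots,s_B$ and $k=1,\dots,1/\eta$, we guess
\[
P_{i,k}=\text{the longest prefix $P$ of $S_i$ with } p(R^*\cap P)\le k\eta .
\]
Let $S$ be the set of all small items, and consider the following system in the variables $\ve x\in[0,1]^S$:
\begin{subequations}
\begin{align}
\textbf{LP:}\qquad &\ve A(D)+\sum_{j\in S}\ve A_jx_j\le\ve a,\label{lp:budget}\\
&\sum_{j\in P_{i,k}}p_j(1-x_j)\le k\eta\qquad\text{for all } i,k.\label{lp:prefix}
\end{align}
\end{subequations}
If it is infeasible, we discard the guess. Otherwise we find an extreme point $\ve x$ by (F1), and add
\[
X=D\cup\{j\in S:x_j=1\}
\]
to the family. Costs are nonnegative, so $X$ is a feasible solution by~\eqref{lp:budget}, whether or not the guess is correct.

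\begin{lemma}\label{lem:small}
For the correct guess, \textbf{LP} is feasible, and $R=I\setminus X$ is $2\eta$-bounded on all small lists.
\end{lemma}
\begin{proof}
The indicator vector of $X^*\cap S$ satisfies~\eqref{lp:budget} because $D\subseteq X^*$, and it satisfies~\eqref{lp:prefix} by the definition of $P_{i,k}$.

Apart from the bounds $0\le x_j\le1$, the system has $m$ inequalities. An extreme point has $|S|$ linearly independent tight constraints, so at most $m$ of its coordinates are fractional. Each of these items has profit at most $\delta$. Hence~\eqref{lp:prefix} gives
\[
p(R\cap P_{i,k})\le k\eta+m\delta=(k+1)\eta .
\]
Now let $P$ be a prefix of $S_i$ with $p(R^*\cap P)\le1$, and take the smallest $k\ge1$ with $p(R^*\cap P)\le k\eta$. Then $P\subseteq P_{i,k}$ and $(k-1)\eta\le p(R^*\cap P)$. It follows that $p(R\cap P)\le(k+1)\eta\le p(R^*\cap P)+2\eta$.
\end{proof}

\subsection{Combining the Lists}

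\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $X$ be the solution obtained from the correct guess, and let $R=I\setminus X$. Fix $i$ and a set $Y\subseteq R\cap I_i$ with $w(Y)\le1$ and $p(Y)=f_i(R)$. For each list $L$ of $I_i$, apply Lemma~\ref{lem:exchange} to $Y\cap L$. This gives a set $Z_L\subseteq R^*\cap L$ with $w(Z_L)\le w(Y\cap L)$, whose profit is bounded as follows.
\begin{itemize}
\item If $L$ is large with common profit $q$, Observation~\ref{obs:large} lets us take $\gamma=0$, so $p(Y\cap L)<p(Z_L)+q$. Both profits are integer multiples of $q$, and therefore $p(Y\cap L)\le p(Z_L)$.
\item If $L=S_i$, Lemma~\ref{lem:small} lets us take $\gamma=2\eta$ and $q=\delta\le\eta$, so $p(Y\cap L)<p(Z_L)+3\eta$.
\end{itemize}
The union $Z$ of the sets $Z_L$ lies in $R^*\cap I_i$ and has $w(Z)\le w(Y)\le1$. Thus
\[
f_i(R)=p(Y)\le p(Z)+3\eta\le f_i(R^*)+3\eta .
\]

Finally, we count the guesses. Within one group, the profits $q$ of the large lists exceed $\delta$ and differ by factors of at least $1+\eta$. So their reciprocals sum to at most $\delta^{-1}\sum_{h\ge0}(1+\eta)^{-h}\le2/(\eta\delta)$. There are therefore at most $(n+1)^{4s_B/(\eta\delta)}$ guesses for the large lists, and at most $(n+1)^{s_B/\eta}$ for the small lists. Each guess requires one linear program, and $1/(\eta\delta)=m/\eta^2=\OO(1/\epsilon^3)$.
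\end{proof}

\section{Conclusions}

We have reproved the $(s_B+\epsilon)$-approximation for IPC by splitting the follower's problem into $s_B$ ordinary knapsacks and comparing solutions prefix by prefix. The factor $s_B$ enters only through the inequality $\sum_i f_i(R^*)\le s_B f(R^*)$. For example, if every weight vector has at most one nonzero coordinate, then $f=\sum_i f_i$, and the same algorithm is a PTAS. Our argument does not settle the question, raised in~\cite{CWZ}, of whether a ratio independent of $s_B$ is possible in general. It would also be interesting to know whether, for $s_A=s_B=1$, the exponent of $n$ can be made independent of $\epsilon$.

\end{document}
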